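\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sPF}{\sigma_{PF}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rg}{Rg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
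\title[Capacitary characterizations of stable semigroups]{Capacitary characterizations of stable operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Callewaert, Neyt, and Vindas proved that a bounded $C_0$-semigroup is strongly stable if the local pseudofunction spectrum of its generator $A$ lies in a null set $iE$ and the ranges of $i\xi-A$, $\xi\in E$, locally have dense intersection. We remove the null set hypothesis and determine exactly when these ranges may be replaced by the larger ranges of $(i\xi-A)^\gamma$, $0<\gamma<1$. This is possible on all Banach spaces if and only if the closed set $E$ has zero Riesz $\gamma$-capacity. For Hilbert spaces the exact condition is zero $2\gamma$-capacity, and for an intermediate class of spaces of Fourier type $p$ it is zero Bessel capacity $C_{1/p-\gamma,p}$. For arbitrary spaces of Fourier type $p\in(1,2)$ the critical Hausdorff dimension is still $p\gamma$, but we show that the capacity criterion fails. We also characterize the stability of individual orbits.
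\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal T=(T(t))_{t\ge0}$ be a $C_0$-semigroup on a complex Banach space $X$, with generator $A$. One calls $\mathcal T$ \emph{strongly stable} if $T(t)x\to0$ as $t\to\infty$ for all $x\in X$. A basic problem is to recognize this property from $A$; see \cite{ABHN,CT07} for its history.

The theorem of Arendt, Batty, Lyubich, and V\~u \cite{AB88,LV} says that a bounded semigroup is strongly stable if $\sigma(A)\cap i\R$ is countable and misses the residual spectrum $\sigma_R(A)=\{\lambda\mid\rg(\lambda-A)\text{ is not dense}\}$. At the other extreme are criteria that assume nothing about the size of the spectrum \cite{To,BCT02,CT03,BCT07}. Recall that $X$ has Fourier type $p\in[1,2]$ if the Fourier transform is bounded from $L^p(\R;X)$ to $L^{p'}(\R;X)$. The next result is due to Batty, Chill, and Tomilov for $p=1$, and to Borichev, Chill, and Tomilov for $p>1$.

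\begin{theorem}[{\cite[Theorem 6.3]{BCT02}, \cite[Corollary 5.10]{BCT07}}]\label{t:BCT}
Let $\mathcal T$ be bounded and let $X$ have Fourier type $p$. If $\bigcap_{\xi\in\R}\rg(i\xi-A)^{1/p}$ is dense, then $\mathcal T$ is strongly stable.
\end{theorem}

Recently, Callewaert, Neyt, and Vindas \cite{CNV} attached to a bounded semigroup a closed set $\sPF(A)\subseteq\sigma(A)\cap i\R$, its \emph{local pseudofunction spectrum} (see Section \ref{s:limit}). For $0<\gamma\le1$, consider the condition
\begin{equation}\tag{$R_\gamma$}\label{eq:R}
\bigcap_{i\xi\in\sPF(A)\cap iI}\rg(i\xi-A)^\gamma\ \text{ is dense in $X$ for every bounded interval $I\subset\R$.}
\end{equation}
It becomes weaker as $\gamma$ decreases. Their main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.4]{CNV}}]\label{t:CNV}
For bounded $\mathcal T$, strong stability is equivalent to each of these statements:
\begin{itemize}
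\item[$(i)$] $\sPF(A)=\varnothing$;
\item[$(ii)$] $\sPF(A)$ is countable and $\sigma_R(A)\cap i\R=\varnothing$;
\item[$(iii)$] $\sPF(A)$ is a null set and $(R_1)$ holds.
\end{itemize}
\end{theorem}

In neither theorem does a thinner spectrum buy a smaller exponent. The purpose of this article is to find the exact relation between the two. A closed subset of a line has \emph{zero $\gamma$-capacity} if it carries no compactly supported probability measure $\mu$ whose Riesz potential $\int|\xi-u|^{-\gamma}\dd\mu(u)$ is bounded. Our main result is the following.

\begin{theorem}\label{t:main}
Let $\mathcal T$ be a $C_0$-semigroup on a Banach space and let $0<\gamma<1$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $\mathcal T$ is strongly stable;
\item[$(b)$] $\mathcal T$ is bounded and $(R_1)$ holds;
\item[$(c)$] $\mathcal T$ is bounded, $\sPF(A)$ has zero $\gamma$-capacity, and \eqref{eq:R} holds.
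\end{itemize}
Conversely, for every closed $E\subseteq\R$ of positive $\gamma$-capacity there is an isometric group on a nonzero $L^1$-space such that $\sigma(A)\subseteq iE$ and $\bigcap_{\xi\in\R}\rg(i\xi-A)^\gamma$ is dense.
\end{theorem}

The substance lies in $(c)$. Part $(b)$, which removes the null set hypothesis from Theorem \ref{t:CNV}, can also be obtained by applying Theorem \ref{t:BCT} to the limit group of Section \ref{s:limit}. For the ordinary spectrum we get:

\begin{corollary}
If $\mathcal T$ is bounded, $\sigma(A)\cap i\R$ has zero $\gamma$-capacity, and $\bigcap_{\lambda\in\sigma(A)\cap iI}\rg(\lambda-A)^\gamma$ is dense for every bounded interval $I$, then $\mathcal T$ is strongly stable.
\end{corollary}

The geometry of $X$ allows one to lower the exponent further. Call a closed set $E\subseteq\R$ \emph{$\gamma$-removable} for a class of Banach spaces if every bounded $C_0$-semigroup on a space of that class which satisfies $\sPF(A)\subseteq iE$ and \eqref{eq:R} is strongly stable. Write $\Delta(\xi,r)=(\xi-r,\xi+r)$. For $1\le p\le2$ and $0<\gamma\le1/p$, we call $E$ \emph{$(p,\gamma)$-polar} if it carries no compactly supported probability measure $\mu$ for which the Wolff potential
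\[
W^\mu(\xi)=\int_0^1\Big(\frac{\mu(\Delta(\xi,r))}{r^{p\gamma}}\Big)^{\kappa}\frac{\mathrm dr}{r},\qquad
\kappa=\begin{cases}1,&p=1,\\ p'-1,&p>1,\end{cases}
\]
is bounded. For $p=1$ and $p=2$ this means zero $p\gamma$-capacity. For $p>1$ and $p\gamma<1$ it means zero Bessel capacity $C_{1/p-\gamma,p}$, by the Hedberg--Wolff theorem \cite[Section 4.5]{AH}. Sets of finite Hausdorff measure $\mathcal H^{p\gamma}$ are polar, while sets of dimension greater than $p\gamma$ are not \cite[Section 5.1]{AH}.

In Definition \ref{d:Fp} we introduce a multiscale form $(F_p)$ of Fourier type $p$. All Banach spaces have $(F_1)$, Hilbert spaces have $(F_2)$, and subspaces of $L^q$ and of the Schatten class $S^q$ have $(F_p)$ when $p\le q\le p'$.

\begin{theorem}\label{t:Fp}
Let $1\le p\le2$ and $0<\gamma\le1/p$. A closed set is $\gamma$-removable for the spaces with property $(F_p)$ if and only if it is $(p,\gamma)$-polar.
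\end{theorem}

For the middle-third Cantor set, for instance, the smallest exponent that works is $\log2/\log3$ on Banach spaces, and half of this number on Hilbert spaces.

In view of Theorem \ref{t:BCT}, one would like to have Theorem \ref{t:Fp} under Fourier type $p$ alone. This turns out to be true away from the critical dimension and false at it.

\begin{theorem}\label{t:Ftype}
Let $1<p<2$ and $0<\gamma\le1/p$, and consider the class of spaces of Fourier type $p$.
\begin{itemize}
\item[$(i)$] A closed set $E$ is $\gamma$-removable if $\dim_HE<p\gamma$, or if some Radon measure $\mu$ on $\R$ satisfies
\begin{equation}\label{eq:lower}
\mu(\Delta(\xi,r))\ge r^{p\gamma},\qquad \xi\in E,\ 0<r\le1 .
\end{equation}
\item[$(ii)$] Every $\gamma$-removable set is $(p,\gamma)$-polar, and so has dimension at most $p\gamma$.
\item[$(iii)$] If $p\gamma<1$, there is a compact set $E$ with $\mathcal H^{p\gamma}(E)=0$ that is not $\gamma$-removable.
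\end{itemize}
\end{theorem}

Condition \eqref{eq:lower} with $E=\R$ and $\gamma=1/p$ gives back Theorem \ref{t:BCT}. We do not obtain a full description of the removable sets of dimension exactly $p\gamma$ for the class in Theorem \ref{t:Ftype}.

The plan is as follows. Section \ref{s:unique} proves a uniqueness theorem for isometric groups; related descriptions of spectral subspaces by ranges of integer powers are in \cite{BCT02,BT}. Its hardest case is that of an arbitrary Banach space, where the range condition only controls a one-sided potential of a distribution. We handle it with nearly holomorphic cut-off functions, which are built in Appendix \ref{a:cutoff}. Section \ref{s:limit} links isometric groups with the local pseudofunction spectrum. Section \ref{s:orbits} treats individual orbits. Section \ref{s:stab} proves the theorems above, allowing in addition a countable exceptional set, except for Theorem \ref{t:Ftype}$(iii)$, which occupies Section \ref{s:example}.

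\section{Polar sets and uniqueness theorems for isometric groups}\label{s:unique}

Throughout, $1\le p\le2$, $0<\gamma\le1/p$, and $\lambda=\alpha+i\xi$ denotes a point of $\C_+=\{\Real\lambda>0\}$ or of its closure. We put $\widehat\varphi(\xi)=\int e^{-i\xi t}\varphi(t)\dd t$ and write $\D(I)$ for the test functions on $I$. For an interval $I$ with center $\xi_I$, we set $cI=\Delta(\xi_I,c|I|/2)$.

\subsection{Isometric groups}
Let $\B$ be the Banach algebra of functions $m(u)=\int e^{itu}\dd\nu(t)$, where $\nu$ is a finite complex measure, with norm $\|m\|_\B=\|\nu\|$. This norm is invariant under affine changes of variable, and $\|m\|_\B\lesssim\|m\|_{L^2}+\|m'\|_{L^2}$. In particular, a function supported in an interval of length $r$ with Lipschitz constant $O(1/r)$ has norm $O(1)$.

Let $U$ be an isometric $C_0$-group on a Banach space $Y$, with generator $iB$, and set $m(B)=\int U(t)\dd\nu(t)$. The spectrum $\spec(y)$ of $y\in Y$ is the support of the distribution $\varphi\mapsto\varphi(B)y$, that is, the Beurling spectrum of $U(\cdot)y$. We use three standard facts (cf.\ \cite[Section 4.8]{ABHN}): $m(B)y=0$ if $m$ vanishes near $\spec(y)$; $\spec(m(B)y)\subseteq\spec(y)\cap\supp m$; and $U(t)y=e^{i\xi t}y$ if $\spec(y)=\{\xi\}$. Put
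\begin{gather*}
k_\lambda(u)=(\lambda-iu)^{-\gamma}=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}e^{-\lambda t}e^{itu}\dd t,\qquad\lambda\in\C_+,\\
M_y(\xi,r)=\sup\{\|m(B)y\|\mid \|m\|_\B\le1,\ \supp m\subset\Delta(\xi,r)\}.
\end{gather*}

\begin{definition}
A vector $y$ is \emph{$\gamma$-regular} if $K=\spec(y)$ is compact, $k_{\alpha+i\xi}(B)y$ is bounded for $\alpha>0$ and $\xi\in K$, and it converges as $\alpha\to0^+$ for all but countably many $\xi\in K$.
\end{definition}

\begin{lemma}\label{l:regular}
Let $y\ne0$ be $\gamma$-regular. Then $k_\lambda(B)y$ is bounded on $\C_+$, and $M_y(\xi,r)\lesssim r^\gamma$ for all $\xi\in\R$ and $r>0$. Moreover, $M_y(\xi,r)=o(r^\gamma)$ as $r\to0^+$ for all but countably many $\xi$.
\end{lemma}

\begin{proof}
Given $\lambda$, let $\xi_0\in K$ be nearest to $\xi$, and put $d=|\xi-\xi_0|$ and $\delta=\alpha+d$. If $d\le\alpha$, let $\chi=1$. Otherwise let $\chi$ be $0$ on $\Delta(\xi,d/4)$, $1$ off $\Delta(\xi,d/2)$, and linear in between. On $\supp\chi$, the numbers $\lambda-iu$ and $\delta+i\xi_0-iu$ have modulus comparable to $\delta+|u-\xi|$, and they differ by $O(\delta)$. Let $m=\chi k_\lambda/k_{\delta+i\xi_0}$. In the variable $v=(u-\xi)/\delta$, both $m-1$ and its derivative are $O(1/(1+|v|))$, so $\|m\|_\B\lesssim1$. Since $\chi=1$ near $K$, we have $k_\lambda(B)y=m(B)k_{\delta+i\xi_0}(B)y$, which is bounded.

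The function $(1+iv)^{-\gamma}-(2+iv)^{-\gamma}$ has no real zeros, so its reciprocal agrees on $[-1,1]$ with a test function. Rescaling gives
\[
M_y(\xi,r)\lesssim r^\gamma\|k_{r+i\xi}(B)y-k_{2r+i\xi}(B)y\| .
\]
The other claims follow, because $M_y(\xi,r)=0$ for small $r$ when $\xi\notin K$.
\end{proof}

\subsection{Polar sets}
For a nonempty compact $K\subset\R$, let $\Q_n$ be the family of dyadic intervals $[k2^{-j},(k+1)2^{-j})$, $0\le j\le n$, that meet $K$. We recall some classical facts, with proofs.

\begin{lemma}\label{l:polar}
\begin{itemize}
\item[$(i)$] If $p\gamma=1$, every closed set is $(p,\gamma)$-polar.
\item[$(ii)$] If $K$ is $(1,\gamma)$-polar and $\varepsilon>0$, there are $n$ and $a_I\ge0$, $I\in\Q_n$, with
\begin{equation}\label{eq:aI}
\sum_Ia_I^2|I|^\gamma\le\varepsilon\qquad\text{and}\qquad\sum_{I\ni\xi}a_I\ge1\quad\text{for all }\xi\in K.
\end{equation}
\end{itemize}
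\end{lemma}

\begin{proof}
$(i)$ Let $\mu$ be a compactly supported probability measure. Partition $\R$ into intervals $I$ of length $r\le1$. By H\"older's inequality, $\int\mu(\Delta(\xi,r))^\kappa\dd\mu(\xi)\ge\sum\mu(I)^{1+\kappa}\gtrsim r^\kappa$. Hence $\int W^\mu\dd\mu=\infty$.

$(ii)$ Let $\mu_n$ minimize $\sum_{I\in\Q_n}\mu(I)^2|I|^{-\gamma}$ among probability measures on $K$, and let $e_n$ be the minimum. Moving $\mu_n$ towards the point mass at $\xi\in K$ shows that $\sum_{I\ni\xi}\mu_n(I)|I|^{-\gamma}\ge e_n$. Thus $a_I=\mu_n(I)|I|^{-\gamma}/e_n$ satisfies \eqref{eq:aI} with $\varepsilon=1/e_n$.

Suppose $(e_n)$ were bounded. A weak$^*$ limit point $\mu$ of $(\mu_n)$ would satisfy $\sum\mu(3I)^2|I|^{-\gamma}<\infty$, summing over all dyadic $I$ with $|I|\le1$. So $\int W^\mu\dd\mu<\infty$, and $W^\mu$ is bounded on a compact $K'\subseteq K$ of positive measure. If $\xi'\in K'$ is nearest to $\xi\in\R$, then $K'\cap\Delta(\xi,r)\subseteq\Delta(\xi',2r)$. Hence $\mu|_{K'}$ has bounded potential on $\R$, a contradiction.
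\end{proof}

\subsection{Geometric conditions}
For $m\in\B$ with measure $\nu$, write $m(D)f=\int f(\cdot+t)\dd\nu(t)$. The next property is a smooth variant of the decompositions of Rubio de Francia type studied in \cite{DLV}.

\begin{definition}\label{d:Fp}
A Banach space $X$ has \emph{property $(F_p)$} if there is $C$ such that, for all finite families with $\|m_j\|_\B\le1$ and $\sum|m_j|^2\le1$,
\begin{equation}\label{eq:Fp}
\Big\|\sum_jm_j(D)f_j\Big\|\le C\Big(\sum_j\|f_j\|^p\Big)^{1/p},\qquad
\Big(\sum_j\|m_j(D)f\|^{p'}\Big)^{1/p'}\le C\|f\|,
\end{equation}
where $f,f_j\in L^{p'}(\R;X)$ and all norms are taken in that space.
\end{definition}

Property $(F_1)$ is trivial, and Hilbert spaces have $(F_2)$ by Plancherel's theorem. Property $(F_p)$ implies Fourier type $p$. Indeed, take for $m_j$ the integer translates of a bump function, and $f_j(t)=e^{ijt}\phi(t)x_j$ with $\widehat\phi$ a test function supported near $0$. This yields the periodic Hausdorff--Young inequality, which is equivalent to Fourier type $p$ \cite[Section 2.4]{HNVW}.

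\begin{proposition}\label{p:interp}
Let $1<p<2$ and $\theta=2/p'$. If $(X_0,H)$ is an interpolation couple and $H$ is a Hilbert space, then $[X_0,H]_\theta$ and $(X_0,H)_{\theta,p'}$ have $(F_p)$. In particular, so do $L^q$ and $S^q$ for $p\le q\le p'$, and the Lorentz space $L^{p,p'}=(L^1,L^2)_{\theta,p'}$.
\end{proposition}

\begin{proof}
Let $Z_0=L^\infty(\R;X_0)$ and $Z_1=L^2(\R;H)$. The first operator in \eqref{eq:Fp} is a contraction $\ell^1(Z_0)\to Z_0$ and $\ell^2(Z_1)\to Z_1$. The second is a contraction $Z_0\to\ell^\infty(Z_0)$ and $Z_1\to\ell^2(Z_1)$. Interpolation of Bochner spaces \cite[Section 2.2]{HNVW} gives the result, once we check that $\ell^p((Z_0,Z_1)_{\theta,p'})$ embeds into $(\ell^1(Z_0),\ell^2(Z_1))_{\theta,p'}$.

Let $z_j$ have norm $c_j>0$ in $(Z_0,Z_1)_{\theta,p'}$, with $\sum c_j^p=1$. Write $K(tc_j^{p/2},z_j)=t^\theta c_j^ph_j(t)$, so that $h_j$ has norm $1$ in $L^{p'}(\mathrm dt/t)$. Splitting each $z_j$ at the parameter $tc_j^{p/2}$ gives
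\[
t^{-\theta}K(t,(z_j))\le\sum c_j^ph_j(t)+\Big(\sum c_j^ph_j(t)^2\Big)^{1/2}\le2\Big(\sum c_j^ph_j(t)^{p'}\Big)^{1/p'} .
\]
The right-hand side has norm $2$ in $L^{p'}(\mathrm dt/t)$.
\end{proof}

\begin{lemma}\label{l:transfer}
\begin{itemize}
\item[$(i)$] If $Y$ has $(F_p)$ with $p>1$, then \eqref{eq:Fp} holds with $m_j(B)$ in place of $m_j(D)$ and vectors of $Y$ in place of $f,f_j$.
\item[$(ii)$] If $Y$ has Fourier type $p$, then $\|\sum y_j\|\lesssim(\sum\|y_j\|^p)^{1/p}$ for finite families with $\spec(y_j)\subseteq[(j-2)r,(j+2)r]$, $j\in\Z$, uniformly in $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $J_Ry=1_{[-R,R]}U(\cdot)y$, which has norm $(2R)^{1/p'}\|y\|$. We have
\[
\|m(D)J_Ry-J_Rm(B)y\|\le\|y\|\int\min\{2|t|,4R\}^{1/p'}\dd|\nu|(t)=o(R^{1/p'}).
\]
Apply \eqref{eq:Fp} to such functions and let $R\to\infty$.

$(ii)$ Take a Schwartz function $h$ with $\int h(t)e^{itu}\dd t=1$ near $[-2,2]$. Then $\sum y_j=\int h(t)U(t/r)\sum e^{-ijt}y_j\dd t$. Its norm is therefore $\lesssim\|\sum e^{-ijt}y_j\|_{L^{p'}(-\pi,\pi;Y)}$. Now apply the Hausdorff--Young inequality to $\sum1_{[j,j+1)}y_j$.
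\end{proof}

\subsection{The uniqueness theorem}

\begin{definition}
Let $X$ be a Banach space and $E\subseteq\R$ a closed set. The pair $(X,E)$ is \emph{$\gamma$-admissible} if, for some $p\in[1,2]$ with $p\gamma\le1$, one of the following holds:
\begin{itemize}
\item[(A)] $X$ has Fourier type $p$ and $\dim_HE<p\gamma$;
\item[(B)] $X$ has Fourier type $p$ and \eqref{eq:lower} holds for some Radon measure;
\item[(C)] $X$ has $(F_p)$ and $E$ is $(p,\gamma)$-polar.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:unique}
If $y\in Y$ is $\gamma$-regular and $(Y,\spec(y))$ is $\gamma$-admissible, then $y=0$.
\end{theorem}

For $p=1$ we need the following lemma, which is proved in Appendix \ref{a:cutoff}.

\begin{lemma}\label{l:cutoff}
Let $\gamma<1$ and let $K\neq\varnothing$ be compact and $(1,\gamma)$-polar. There is $c>0$ with the following property. For every $\varepsilon>0$ there is a bounded Lipschitz function $g$ on $\overline{\C_+}$ that vanishes near $iK$ and satisfies $\Real g^2\ge c|g|^2$, $|g(i\xi)|\ge1/2$ for $\xi\ge\max K+3$, and
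\begin{equation}\label{eq:cutoff}
\iint_{\R^2}\frac{|g(i\xi)-g(i\eta)|^2}{|\xi-\eta|^{2-\gamma}}\dd\xi\dd\eta+\iint_{\C_+}|\bar\partial(g^2)|\,\alpha^{\gamma-1}\dd\alpha\dd\xi\le\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:unique}]
Suppose $y\ne0$ and let $K=\spec(y)$. Implied constants may depend on $y$.

We first decompose $y$ in the manner of \cite{HP}. Let $I_1,\dots,I_n$ be distinct dyadic intervals covering $K$, listed by non-increasing length. Choose $0\le\chi_j\le1$ equal to $1$ on $2I_j$, supported in $3I_j$, and with Lipschitz constant $O(1/|I_j|)$. Let $\varphi_j=\max_{l\le j}\chi_l-\max_{l<j}\chi_l$. Then $\varphi_j\ge0$ is supported in $3I_j$ and $\|\varphi_j\|_\B\lesssim1$. Also $\sum\varphi_j\le1$, with equality near $K$. Using a further bump function equal to $1$ on $3I_j$ and supported in $4I_j$, we obtain
\begin{equation}\label{eq:decomp}
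y=\sum_j\varphi_j(B)y_j,\qquad\|y_j\|\lesssim M(I_j):=M_y(\xi_{I_j},2|I_j|)\lesssim|I_j|^\gamma .
\end{equation}

\emph{Case} (A). Fix $\dim_HK<s<p\gamma$. For every $l$ there is a cover as above with $|I_j|\le2^{-l}$ and $\sum|I_j|^s\le1$. Group the intervals by length and apply Lemma \ref{l:transfer}$(ii)$:
\[
\|y\|\lesssim\sum_{k\ge l}\Big(\sum_{|I_j|=2^{-k}}|I_j|^{p\gamma}\Big)^{1/p}\le\sum_{k\ge l}2^{-k(\gamma-s/p)} .
\]
Letting $l\to\infty$ gives a contradiction.

\emph{Case} (B). Use all dyadic intervals $I$ of length $r=2^{-l}$ that meet $K$. They satisfy $\mu(3I)\ge r^{p\gamma}$, and Lemma \ref{l:transfer}$(ii)$ gives
\[
\|y\|^p\lesssim\sum_IM(I)^p\le\int\sum_{I:\,\xi\in3I}\frac{M_y(\xi,4r)^p}{\mu(3I)}\dd\mu(\xi).
\]
The integrand is uniformly bounded and vanishes off a fixed compact set. By Lemma \ref{l:regular}, as $r\to0$ it tends to zero at every atom of $\mu$ and at all but countably many other points. Dominated convergence gives a contradiction.

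\emph{Case} (C), $p>1$. By \eqref{eq:decomp} and Lemma \ref{l:transfer}$(i)$, $\sum M(I_j)^p\gtrsim1$ for every cover. The max-flow min-cut theorem on the finite forest $\Q_n$, used as in Frostman's lemma, gives probability measures $\mu_n$ on $K$ with $\mu_n(I)\lesssim M(I)^p$ for $I\in\Q_n$. A weak$^*$ limit point $\mu$ satisfies
\begin{equation}\label{eq:frostman}
\mu(\Delta(\xi,r))\lesssim M_y(\xi,4r)^p,\qquad\xi\in\R,\ 0<r\le1.
\end{equation}
Fix $\xi$, and take a dyadic partition of unity on $\R\setminus\{\xi\}$,
\begin{equation}\label{eq:psi}
\psi_j(u)=\psi(2^j(u-\xi)),\quad j\in\Z,\qquad\psi\in\D(\{1/2<|u|<2\}).
\end{equation}
For $\alpha\le2^{-j}$, the functions $m_j=2^{j\gamma}\psi_j/k_{\alpha+i\xi}$ are uniformly bounded in $\B$, and their supports have bounded overlap. Apply the second inequality of Lemma \ref{l:transfer}$(i)$ to $k_{\alpha+i\xi}(B)y$ and let $\alpha\to0^+$. We get $\sum_j(2^{j\gamma}\|\psi_j(B)y\|)^{p'}\lesssim1$. Since $M_y(\xi,r)\to0$ as $r\to0$, we also have $M_y(\xi,2^{-j})\le\sum_{l\ge j}\|\psi_l(B)y\|$. Young's inequality then gives
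\[
\sum_j\big(2^{j\gamma}M_y(\xi,2^{-j})\big)^{p'}\lesssim1
\]
uniformly in $\xi$. As $p\kappa=p'$, \eqref{eq:frostman} shows that $W^\mu$ is bounded. So $K$ is not polar, a contradiction.

\emph{Case} (C), $p=1$. If $\gamma=1$, we are in Case (B) with Lebesgue measure. Let $\gamma<1$. We prove an energy estimate of Caccioppoli type.

Fix $y^*\in Y^*$. Let $S$ be the distribution $\varphi\mapsto\langle\varphi(B)y,y^*\rangle$, which is supported in $K$, and let $F(\lambda)=\langle S,k_\lambda\rangle$. By Lemma \ref{l:regular}, $F$ is bounded on $\C_+$. Moreover,
\[
(\bar\lambda+iu)^{-1}=k_\lambda(u)\,(\lambda-iu)^{\gamma-1}\Big(\frac{2\alpha}{\bar\lambda+iu}-1\Big),
\]
and the last two factors have norms at most $\alpha^{\gamma-1}$ and $3$ in $\B$. Hence $|\langle S,(\bar\lambda+iu)^{-1}\rangle|\lesssim\alpha^{\gamma-1}$.

Let $S_\rho\in\D(\R)$ be the convolution of $S$ with a standard mollifier supported in $[-\rho,\rho]$, and let $f_\rho(t)=\int e^{itu}S_\rho(u)\dd u$. Define
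\begin{gather*}
F_\rho(\lambda)=\int\frac{S_\rho(u)\dd u}{(\lambda-iu)^{\gamma}}=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}e^{-\lambda t}f_\rho(t)\dd t,\\
G_+(\lambda)=\int\frac{S_\rho(u)\dd u}{\lambda-iu}=\int_0^\infty e^{-\lambda t}f_\rho(t)\dd t,\qquad
G_-(\lambda)=\int\frac{S_\rho(u)\dd u}{\bar\lambda+iu}=\int_{-\infty}^0e^{\bar\lambda t}f_\rho(t)\dd t .
\end{gather*}
These functions are smooth on $\overline{\C_+}$, and $G_+(i\xi)+G_-(i\xi)=2\pi S_\rho(\xi)$. Mollifying averages vertical translates, so
\begin{equation}\label{eq:uniform}
|F_\rho(\lambda)|\lesssim1,\qquad|G_-(\lambda)|\lesssim\alpha^{\gamma-1},\qquad\text{uniformly in }\rho .
\end{equation}
For fixed $\rho$, we have $F_\rho=O(|\lambda|^{-\gamma})$, $F_\rho'=O(|\lambda|^{-\gamma-1})$, and $G_\pm=O(|\lambda|^{-1})$ at infinity.

Take $g$ from Lemma \ref{l:cutoff}, and let $\rho$ be so small that $g(i\xi)S_\rho(\xi)\equiv0$. Put $v(\xi)=F_\rho(i\xi)$ and $w(\xi)=v(\xi)g(i\xi)^2$. The function $\overline{G_-}F_\rho$ is holomorphic and $O(|\lambda|^{-1-\gamma})$. Green's formula, \eqref{eq:uniform}, and \eqref{eq:cutoff} therefore give
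\begin{equation}\label{eq:green}
\Big|\int G_+(i\xi)\overline{w(\xi)}\dd\xi\Big|=\Big|\int\overline{G_-(i\xi)}w(\xi)\dd\xi\Big|\le2\iint_{\C_+}|G_-F_\rho||\bar\partial(g^2)|\dd\alpha\dd\xi\lesssim\varepsilon .
\end{equation}
For $t>0$, the integral $\int(1-e^{iht})|h|^{\gamma-2}\dd h$ converges absolutely and is a positive multiple of $t^{1-\gamma}$. By Fubini's theorem,
\[
\int\frac{v(\xi)-v(\eta)}{|\xi-\eta|^{2-\gamma}}\dd\eta=c_\gamma G_+(i\xi),\qquad c_\gamma>0 .
\]
By the decay of $v$ and $v'$, the integral of the modulus is $O(1/(1+|\xi|))$. We may thus integrate against $\overline{w(\xi)}$ and symmetrize. Then \eqref{eq:green} becomes
\begin{equation}\label{eq:form}
\Big|\iint\frac{(v(\xi)-v(\eta))\overline{(w(\xi)-w(\eta))}}{|\xi-\eta|^{2-\gamma}}\dd\xi\dd\eta\Big|\lesssim\varepsilon .
\end{equation}
Let subscripts $1,2$ denote values at $\xi,\eta$. We have
\[
2(w_1-w_2)=(v_1-v_2)(g_1^2+g_2^2)+(v_1+v_2)(g_1+g_2)(g_1-g_2).
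\]
Since $\Real g^2\ge c|g|^2$ and $|v|\lesssim1$, it follows that
\[
\Real\big[(v_1-v_2)\overline{(w_1-w_2)}\big]\ge\tfrac c4|v_1-v_2|^2(|g_1|^2+|g_2|^2)-C|g_1-g_2|^2,
\]
with $C$ independent of $\rho$ and $\varepsilon$. Let $L=(\max K+3,\infty)$. From \eqref{eq:form} and Lemma \ref{l:cutoff} we obtain
\[
\iint_{L\times L}\frac{|F_\rho(i\xi)-F_\rho(i\eta)|^2}{|\xi-\eta|^{2-\gamma}}\dd\xi\dd\eta\lesssim\varepsilon .
\]
The function $F$ extends analytically across $iL$, and $F_\rho\to F$ there. Let $\rho\to0$ and then $\varepsilon\to0$. By Fatou's lemma, $F$ is constant on $iL$, hence on $\C_+$. It vanishes at infinity, so $F=0$. But $\Gamma(\gamma)F$ is the Laplace transform of $t^{\gamma-1}\langle U(t)y,y^*\rangle$. Hence $\langle y,y^*\rangle=0$ for every $y^*$, a contradiction.
\end{proof}

\section{The local pseudofunction spectrum and the limit isometric group}\label{s:limit}

Let $\mathcal T$ be bounded. The boundary distribution of $R(\lambda,A)x$ on $i\R$ satisfies
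\begin{equation}\label{eq:PF}
\langle R(i\xi,A)x,e^{it\xi}\varphi(\xi)\rangle=\int_0^\infty\widehat\varphi(s-t)T(s)x\dd s,\qquad\varphi\in\D(\R).
\end{equation}
As in \cite{CNV}, $\sPF(A,x)$ is the complement in $i\R$ of the largest open set $iI$ such that \eqref{eq:PF} tends to $0$ as $|t|\to\infty$ for all $\varphi\in\D(I)$. The set $\sPF(A)$ is the closure of $\bigcup_x\sPF(A,x)$.

We pass to a limit isometric group. This idea is from \cite{LV}, and the quotient we use appears in \cite{AB99}. After an equivalent renorming, we may assume that $\mathcal T$ is contractive. Left translations induce an isometric $C_0$-group $U$ on $BUC(\R_+;X)/C_0(\R_+;X)$, whose norm is $\|[f]\|=\limsup_{t\to\infty}\|f(t)\|$. Put $\pi x=[T(\cdot)x]$, so that $\pi T(t)=U(t)\pi$. Let $Y$ be the closure of $\bigcup_{t\ge0}U(-t)\pi X$. It is a $U$-invariant subspace, and contractivity gives $\|[f]\|=\lim_{t\to\infty}\|f(t)\|$ for $[f]\in Y$.

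\begin{proposition}\label{p:limit}
We have $\sPF(A,x)=i\spec(\pi x)$ and $k_\lambda(B)\pi x=\pi R(\lambda,A)^\gamma x$ for $x\in X$ and $\lambda\in\C_+$. If $X$ has Fourier type $p$ or property $(F_p)$, then so does $Y$.
\end{proposition}

\begin{proof}
The function \eqref{eq:PF} always tends to $0$ as $t\to-\infty$, and its restriction to $\R_+$ represents $2\pi\varphi(B)[T(\cdot)x]$. This proves the first identity. The second follows from
\[
R(\lambda,A)^\gamma=\frac1{\Gamma(\gamma)}\int_0^\infty t^{\gamma-1}e^{-\lambda t}T(t)\dd t.
\]
For the last claim we may assume $p>1$. It suffices to test the inequalities on finite sums $\sum\phi_l\otimes[f_l]$ with $\phi_l$ Schwartz functions. Apply them to $\sum\phi_l\otimes f_l(s)$ and let $s\to\infty$, using dominated convergence.
\end{proof}

\section{The stability of orbits}\label{s:orbits}

The next theorem removes singularities locally. When $I=\R$ and $\sPF(A,x)$ is countable, it reduces to \cite[Theorem 1.6]{CNV}. The localization by Baire's theorem follows \cite{BCT07,DV}.

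\begin{theorem}\label{t:orbit}
Let $\mathcal T$ be bounded, let $I\subseteq\R$ be open, and let $\sPF(A,x)\subseteq iE$, where $(X,E)$ is $\gamma$-admissible. The following are equivalent:
\begin{itemize}
\item[$(a)$] $\sPF(A,x)\cap iI=\varnothing$;
\item[$(b)$] $\lim_{\alpha\to0^+}\alpha R(\alpha+i\xi,A)x=0$ for every $i\xi\in\sPF(A,x)\cap iI$, and the limit $\lim_{\alpha\to0^+}R(\alpha+i\xi,A)^\gamma x$ exists for all but countably many of these points.
\end{itemize}
For $I=\R$, both are equivalent to $T(t)x\to0$.
\end{theorem}

\begin{proof}
The last assertion holds because $\spec(\pi x)=\varnothing$ if and only if $\pi x=0$. The implication $(a)\Rightarrow(b)$ is trivial. Assume $(b)$ and suppose that $\Sigma=\spec(\pi x)\cap I$ is nonempty.

If $\xi$ were isolated in $\Sigma$, some $y=\varphi(B)\pi x$ would have spectrum $\{\xi\}$. Then
\[
y=\alpha R(\alpha+i\xi,iB)y=\varphi(B)\pi\big(\alpha R(\alpha+i\xi,A)x\big)\to0,
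\]
which is absurd. So points are nowhere dense in the locally compact space $\Sigma$. Up to a countable set, $\Sigma$ is the union of the relatively closed sets
\[
\Sigma_n=\Big\{\xi\in\Sigma\ \Big|\ \sup_{\alpha>0}\|R(\alpha+i\xi,A)^\gamma x\|\le n\Big\}.
\]
By Baire's theorem, $\varnothing\ne\Sigma\cap J\subseteq\Sigma_n$ for some $n$ and some open interval $J\subseteq I$. Choose $\varphi\in\D(J)$ with $y=\varphi(B)\pi x\ne0$. By Proposition \ref{p:limit}, $y$ is $\gamma$-regular and $(Y,\spec(y))$ is $\gamma$-admissible. This contradicts Theorem \ref{t:unique}.
\end{proof}

\section{Characterizations of strong stability}\label{s:stab}

The following statement contains Theorem \ref{t:BCT} and all three sufficient conditions of Theorem \ref{t:CNV}.

\begin{theorem}\label{t:global}
Let $\mathcal T$ be bounded and $\sPF(A)=iE$, where $(X,E)$ is $\gamma$-admissible. Let $E_0\subseteq E$ be countable, with $iE_0\cap\sigma_R(A)=\varnothing$. If every point of $E$ has an open neighborhood $I$ such that
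\[
X_I=\bigcap_{\xi\in(E\setminus E_0)\cap I}\rg(i\xi-A)^\gamma
\]
is dense in $X$, then $\mathcal T$ is strongly stable.
\end{theorem}

\begin{proof}
Fix such an $I$, let $\xi\in E\cap I$, and write $R_\alpha=R(\alpha+i\xi,A)$. If $x=(i\xi-A)^\gamma z$, the calculus of fractional powers \cite[Chapter 3]{Ha} gives
\begin{equation}\label{eq:binomial}
R_\alpha^\gamma x=(1-\alpha R_\alpha)^\gamma z=\sum_{n\ge0}\binom\gamma n(-\alpha R_\alpha)^nz .
\end{equation}
The binomial coefficients are absolutely summable and the operators $(\alpha R_\alpha)^n$ are uniformly bounded. So $R_\alpha^\gamma x$ is bounded, and $\alpha R_\alpha x=\alpha R_\alpha^{1-\gamma}R_\alpha^\gamma x=O(\alpha^\gamma)$. If $\xi\notin E_0$, such vectors $x$ are dense, and hence $\alpha R_\alpha\to0$ strongly. If $\xi\in E_0$, the same argument with exponent $1$ gives the same conclusion. Now \eqref{eq:binomial} shows that $R_\alpha^\gamma x\to z$.

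Thus Theorem \ref{t:orbit} applies to every $x\in X_I$, and $\varphi(B)\pi x=0$ for $\varphi\in\D(I)$. By density this holds for all $x\in X$, so $E\cap I=\varnothing$. Therefore $E=\varnothing$ and $\pi=0$.
\end{proof}

Multiplication groups show that polarity is necessary. They are the usual source of counterexamples in this subject (cf.\ \cite[Example 2.5(a)]{AB88}); the point here is the choice of norm.

\begin{example}\label{e:sharp}
Let $E$ be closed and not $(p,\gamma)$-polar. Take a compactly supported probability measure $\mu$ on $E$ with $W^\mu$ bounded. Let $X=L^1(\mu)$ if $p=1$, and $X=L^{p,p'}(\mu)$ if $p>1$. This space has $(F_p)$; for $1<p<2$ this is Proposition \ref{p:interp}. The group $(T(t)f)(u)=e^{itu}f(u)$ is isometric, $\sigma(A)\subseteq iE$, and $(i\xi-A)^\gamma$ is multiplication by $(i\xi-iu)^\gamma$. Computing with the distribution function, we find
\[
\big\||\xi-\cdot|^{-\gamma}\big\|_X^{p\kappa}\asymp\int_0^\infty\Big(\frac{\mu(\Delta(\xi,r))}{r^{p\gamma}}\Big)^\kappa\frac{\mathrm dr}r\lesssim W^\mu(\xi)+1 .
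\]
So $\bigcap_{\xi\in\R}\rg(i\xi-A)^\gamma$ contains all bounded functions, and these are dense in $X$.
\end{example}

\begin{proof}[Proof of Theorems \ref{t:main}, \ref{t:Fp}, and \ref{t:Ftype}$(i)$--$(ii)$]
Admissibility passes to closed subsets of $E$. Hence all sufficiency statements follow from Theorem \ref{t:global} with $E_0=\varnothing$; for Theorem \ref{t:main}$(b)$ we also use Lemma \ref{l:polar}$(i)$. Example \ref{e:sharp} gives the necessity of polarity. Finally, a strongly stable semigroup is bounded and has $\sPF(A)=\varnothing$, so $(a)$ implies $(b)$ and $(c)$ in Theorem \ref{t:main}.
\end{proof}

\section{An example: Fourier type at the critical dimension}\label{s:example}

We now prove Theorem \ref{t:Ftype}$(iii)$. Fix $1<p<2$ and $s=p\gamma<1$. Fourier type controls sums of spectral pieces of equal length. We exploit the fact that it gives no such control across different lengths.

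\subsection{The spaces of Pisier and Xu}
Let $Z$ be a Banach space. We regard $c\in Z^d$ as the increments of the path $x_n=c_1+\dots+c_n$, $0\le n\le d$. Let $\|c\|_{v_\sigma}$ be the $\sigma$-variation of this path. Thus $\|c\|_{v_1}=\sum\|c_n\|$, and $\|c\|_{v_\infty}$ is the diameter of the path. Following \cite{PX}, put $V_d(Z)=(v_1,v_\infty)_{1/2,2}$, normed by the $K$-method, and $V_d=V_d(\C)$. The proof of the next lemma is essentially the argument of Pisier and Xu \cite{PX}; see also \cite{Pi}.

\begin{lemma}\label{l:PX}
The spaces $V_d$ have Fourier type $p$, uniformly in $d$.
\end{lemma}

\begin{proof}
Let $1<\sigma<\infty$. Consider step paths $\sum1_{J_l}z_l$, with disjoint intervals $J_l$ and $\sum\|z_l\|^\sigma\le1$. Let $u_\sigma$ be the norm whose unit ball is the closed convex hull of their increment sequences. Then $\|c\|_{v_\sigma}\le2\|c\|_{u_\sigma}$.

Let $x^\delta$ start at $0$ and jump to the current value of $x$ whenever its distance from $x$ would exceed $\delta$. It has at most $\|c\|_{v_1}/\delta$ jumps, and total variation at most $\delta^{1-\sigma}\|c\|_{v_\sigma}^\sigma$. Optimizing in $\delta$, and telescoping over $\delta=2^{-j}\|c\|_{v_\infty}$, we get respectively
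\[
K(t,c)\lesssim t^{1-1/\sigma}\|c\|_{v_\sigma},\qquad\|c\|_{u_\sigma}\lesssim\|c\|_{v_1}^{1/\sigma}\|c\|_{v_\infty}^{1-1/\sigma}.
\]
The reiteration theorem \cite[Theorem 3.5.3]{BL} yields $V_d(Z)=(v_p,v_{p'})_{1/2,2}=(u_p,u_{p'})_{1/2,2}$, uniformly in $d$ and $Z$.

For $\sigma\in\{p,p'\}$, Minkowski's inequality gives $L^p(v_\sigma)\subseteq v_\sigma(L^p)$ and $u_\sigma(L^{p'})\subseteq L^{p'}(u_\sigma)$. The $K$-functional of a couple $(L^q(Z_0),L^q(Z_1))$ is comparable to the $L^q$-norm of the pointwise one. As $p\le2\le p'$, another use of Minkowski's inequality gives $L^p(V_d)\subseteq V_d(L^p)$ and $V_d(L^{p'})\subseteq L^{p'}(V_d)$. Finally, the scalar Fourier transform acts coordinatewise from $V_d(L^p)$ to $V_d(L^{p'})$.
\end{proof}

We need two invariance properties. First, the norm is unchanged if an entry $c_l$ is replaced by consecutive entries $t_1c_l,\dots,t_nc_l$, where $t_j\ge0$ and $\sum t_j=1$. Indeed, this map and the map that adds those entries are contractions for $v_1$ and $v_\infty$. Second,
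\[
c^\sharp=(c_1,\dots,c_d,-c_d,\dots,-c_1)\quad\text{satisfies}\quad\|c^\sharp\|_{V_{2d}}=\sqrt2\,\|c\|_{V_d}.
\]
Indeed, $c\mapsto c^\sharp$ has norm $2$ for $v_1$ and $1$ for $v_\infty$. Its left inverse $c'\mapsto((c'_n-c'_{2d+1-n})/2)_{n\le d}$ has norms $1/2$ and $1$. Hence $K(t,c^\sharp)=2K(t/2,c)$.

The next lemma adapts the classical bisection martingale of non-superreflexive spaces \cite{Pi}. Tori carry normalized Haar measure.

\begin{lemma}\label{l:mart}
Given $d$ and $\varepsilon>0$, there are $d'$, $N$, and $L(V_d,V_{d'})$-valued trigonometric polynomials $P_k(\theta)=e^{i\theta_k}Q_k(\theta_{k+1},\dots,\theta_N)$, $1\le k\le N$, such that $N\max_k\|P_k\|_\infty^p\le\varepsilon$ and
\[
(1-\varepsilon)\|c\|\le\Big\|\sum_kP_k(\cdot)c\Big\|_{L^p(\T^N;V_{d'})}\le(1+\varepsilon)\|c\|,\qquad c\in V_d .
\]
\end{lemma}

\begin{proof}
By passing to Fej\'er means, it suffices to find bounded measurable $Q_k$. By reversing the numbering, we may let $Q_k$ depend on $\theta_1,\dots,\theta_{k-1}$ instead. Take $N=dn$ with $n$ large, $d'=2^N$, and
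\[
\nu_k=2^{N-1}+\sum_{j<k}\operatorname{sgn}(\cos\theta_j)2^{N-1-j},\qquad P_kc=\frac{\pi}{\sqrt2\,n}e^{i\theta_k}c_{\lceil k/n\rceil}\,e_{\nu_k},
\]
where the $e_\nu$ are the coordinate vectors. Then $N\|P_k\|_\infty^p=O_d(n^{1-p})\to0$.

From left to right, the positions $\nu_k$ are first those with $\cos\theta_k>0$, in increasing order of $k$, and then the others, in decreasing order of $k$. Let $n_l^\pm$ count the $k$ with $\lceil k/n\rceil=l$ and $\pm\cos\theta_k>0$. These numbers are all positive with probability tending to $1$. Replace each factor $\pi e^{i\theta_k}/n$ in $\sum P_kc$ by the corresponding $\pm1/n_l^\pm$. The resulting vector $\tilde c$ is a subdivision of $c^\sharp/\sqrt2$, so $\|\tilde c\|=\|c\|$.

The variable $\pi e^{i\theta}1_{\{\pm\cos\theta>0\}}$ has mean $\pm1$. By the law of large numbers, applied to the partial sums in each of the $2d$ groups, $\|\sum P_kc-\tilde c\|_{v_\infty}\to0$ in probability, uniformly for $\|c\|\le1$. The $v_1$-norms of both vectors are $O_d(1)$, and $\|\cdot\|_{V_{d'}}\lesssim\|\cdot\|_{v_1}^{1/2}\|\cdot\|_{v_\infty}^{1/2}$. Bounded convergence finishes the proof.
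\end{proof}

\subsection{Construction of the semigroup}
The set $E$ will be of Jarn\'ik type. Start with a unit vector $F_0\in V_1$, and put $C_0=\ell_0=r_0=1$. At stage $n\ge1$, choose $0<\varepsilon_n\le4^{-n}$ with
\begin{equation}\label{eq:eps}
C_{n-1}(2^n\varepsilon_n/\ell_{n-1})^{1/p}\le2^{-n}.
\end{equation}
Apply Lemma \ref{l:mart} with $\varepsilon_n$ to the space in which $F_{n-1}$ takes its values. Index the $N_n$ new variables by the next block $\Lambda_n$ of consecutive positive integers, and put
\[
F_n=\sum_{k\in\Lambda_n}P_kF_{n-1}.
\]
This is a trigonometric polynomial in the variables of $\Lambda_1\cup\dots\cup\Lambda_n$, with values in some $V_{d_n}$, and $\|F_n\|_{L^p}\ge1/2$. In each of its Fourier modes, every block has a first nonzero entry, and that entry is $1$. Let $C_n$ be the sum of the norms of the coefficients of $F_n$, and let $L_n\geq1$ bound its degree in each variable.

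Successively for $k\in\Lambda_n$, choose powers of two $\rho_k>q_k>r_k$ with
\begin{gather}
\rho_k\le r_{k-1}/2,\qquad C_nr_{k-1}^{-1/p}\rho_k^{1/p-\gamma}\le2^{-k},\qquad L_nq_k\le\rho_k/2,\label{eq:scale1}\\
2^{-n-1}\le N_nr_k^s/q_k\le2^{-n},\qquad4N_n^{1/\gamma}r_k<4^{-k-1}q_k .\label{eq:scale2}
\end{gather}
This is possible because $s<1$: first take $\rho_k$ small, then $q_k$ small, and then $r_k$. Let $\ell_n=r_{\max\Lambda_n}$. This completes stage $n$.

On a probability space $(\Omega,\mathbb P)$, let $\omega$ be uniform on $[0,1)$. For $k\in\Lambda_n$, let $\tau_k$ be uniform on $\ell_n\Z\cap[0,r_k)$. All these variables are independent. Write $\lfloor\omega\rfloor_q=q\lfloor\omega/q\rfloor$ and
\[
b_k=\lfloor\omega\rfloor_{q_k}-\lfloor\omega\rfloor_{\ell_n}+\tau_k,\qquad k\in\Lambda_n .
\]
Then $b_k\in\ell_n\Z$, $|b_k|\le q_k$, and
\begin{equation}\label{eq:round}
\omega+b_k=\lfloor\omega\rfloor_{q_k}+\big(\tau_k+\omega-\lfloor\omega\rfloor_{\ell_n}\big).
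\end{equation}
The term in parentheses is uniform on $[0,r_k)$, and it is independent of $\lfloor\omega\rfloor_{\ell_n}$ and the $\tau_j$, $j\ne k$. By \eqref{eq:scale1}, every mode $(m_j)$ of every $F_n$ satisfies
\begin{equation}\label{eq:tail}
\sum_{j>k}|m_jb_j|\le\rho_{k+1},\qquad k\ge0.
\end{equation}
The event $\Omega_0=\{\dist(\omega,q_k\Z)\ge4^{-k-1}q_k\text{ for all }k\}$ has probability at least $1/2$.

On $L^p(\Omega\times\T^{\max\Lambda_n};V_{d_n})$, consider the isometric group $G(\theta)\mapsto e^{it\omega}G(\theta+tb)$, with generator $iB_n$. The operator $m(B_n)$ multiplies the mode $(m_j)$ by the value of $m$ at the \emph{frequency} $\omega+\sum m_jb_j$. Fix a free ultrafilter $\mathcal U$. Let $X$ be the Hausdorff completion of $\B$ for the seminorm
\[
\|m\|_X=\lim_{n\to\mathcal U}\|m(B_n)(1_{\Omega_0}F_n)\|_{L^p}.
\]
By Lemma \ref{l:PX} and Minkowski's inequality, the spaces $L^p(V_{d_n})$ have Fourier type $p$ uniformly. The seminorms converge locally uniformly on finite-dimensional subspaces of $\B$, so $X$ has Fourier type $p$. The constant function $y=1$ is nonzero in $X$, and $\|mf\|_X\le\|m\|_\B\|f\|_X$.

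By \eqref{eq:round} and \eqref{eq:tail}, applied to the first nonzero index in $\Lambda_n$, all frequencies of $F_l$, $l\ge n$, lie in
\[
E^{(n)}=[-1,2]\cap\bigcup_{k\in\Lambda_n}\big(q_k\Z+[-2r_k,2r_k]\big).
\]
Let $E=\bigcap_nE^{(n)}$. By \eqref{eq:scale2}, $\mathcal H^s(E)=0$. By compactness, functions vanishing near $E$ are zero in $X$. Hence multiplication by $e^{itu}$ is a norm-continuous isometric group on $X$. Its generator $A=iB$ has $\sigma(A)\subseteq iE$, and $m(B)$ is multiplication by $m$. It remains to verify the range condition.

\begin{lemma}\label{l:dini}
For every $\xi\in\R$, $\int_0^1r^{-\gamma-1}M_y(\xi,r)\dd r<\infty$.
\end{lemma}

\begin{proof}
Let $k\in\Lambda_n$ and $\rho_{k+1}\le r<\rho_k$. For $l\ge n$, expand in the first $k$ variables:
\[
F_l=\sum_{\m\in\Z^k}e^{i\m\cdot\theta}F_{l,\m}(\theta_{k+1},\dots),\qquad\zeta_\m=\omega+\sum_{j\le k}m_jb_j .
\]
Lemma \ref{l:mart} gives $\|F_{l,\m}\|_{L^p}\le2\|F_{n,\m}\|_{L^p}$. Let $\|m\|_\B\le1$ and $\supp m\subset\Delta(\xi,r)$. At each point of $\Omega$, the operator $m(B_l)$ is a contraction in the $\theta$ variables. By \eqref{eq:tail}, it annihilates the term $\m$ unless $|\zeta_\m-\xi|\le2r$. Therefore
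\begin{equation}\label{eq:Mbound}
M_y(\xi,r)\le2\sum_\m\|F_{n,\m}\|_{L^p}\,\mathbb P\big(\Omega_0\cap\{|\zeta_\m-\xi|\le2r\}\big)^{1/p}.
\end{equation}
Condition on $\lfloor\omega\rfloor_{\ell_{n-1}}$ and on the $\tau_j$ of earlier blocks. This fixes the contribution of those blocks to $\zeta_\m$, which lies in $\ell_{n-1}\Z$. Three kinds of $\m$ occur.

\begin{itemize}
\item[(1)] All entries in $\Lambda_n$ vanish. Then $\zeta_\m$ has density at most $1/\ell_{n-1}\le1/r_{k-1}$.
\item[(2)] The first nonzero entry in $\Lambda_n$ is $m_j=1$, with $j<k$. By \eqref{eq:round}, $\zeta_\m$ has density at most $1/r_j\le1/r_{k-1}$.
\item[(3)] The only nonzero entry in $\Lambda_n$ is $m_k=1$. Then $\zeta_\m$ is conditionally uniform on $\ell_{n-1}/q_k$ intervals of length $r_k$ with spacing $q_k$. The probability in \eqref{eq:Mbound} is thus $\lesssim\ell_{n-1}^{-1}(r+q_k\min\{1,r/r_k\})$. These terms come from $P_kF_{n-1}$, so their norms $\|F_{n,\m}\|_{L^p}$ add up to at most $C_{n-1}(\varepsilon_n/N_n)^{1/p}$.
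\end{itemize}
Let $Z_k$ be the set of values taken on $\Omega_0$ by the $\zeta_\m$ of the third kind, and let $h_k=\dist(\xi,Z_k)$. We obtain
\[
M_y(\xi,r)\lesssim C_n\Big(\frac r{r_{k-1}}\Big)^{1/p}+C_{n-1}\Big(\frac{\varepsilon_nq_k}{N_n\ell_{n-1}}\min\Big\{1,\frac r{r_k}\Big\}\Big)^{1/p}1_{\{2r\ge h_k\}} .
\]
By \eqref{eq:eps}, \eqref{eq:scale1}, and \eqref{eq:scale2}, it follows that
\begin{equation}\label{eq:window}
\int_{\rho_{k+1}}^{\rho_k}r^{-\gamma-1}M_y(\xi,r)\dd r\lesssim2^{-k}+2^{-n}(1+h_k/r_k)^{-\gamma}.
\end{equation}

Let $j<k$ both lie in $\Lambda_n$. Then $Z_j\subseteq q_j\Z+[0,r_j)$, while $\dist(Z_k,q_j\Z)\ge4^{-j-1}q_j-q_k$ by the definition of $\Omega_0$. Hence $\dist(Z_j,Z_k)>2N_n^{1/\gamma}r_j$ by \eqref{eq:scale2}. So $h_k\le N_n^{1/\gamma}r_k$ for at most one $k\in\Lambda_n$, and $\sum_{k\in\Lambda_n}(1+h_k/r_k)^{-\gamma}\le2$. Now sum \eqref{eq:window} over all $k$.
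\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Ftype}$(iii)$]
Fix $\xi\in\R$ and take $\psi_j$ from \eqref{eq:psi}. The function $\psi_j(u)(i\xi-iu)^{-\gamma}$ has norm $\lesssim2^{j\gamma}M_y(\xi,2^{1-j})$ in $X$, and it is zero in $X$ for large negative $j$. By Lemma \ref{l:dini}, these functions sum to some $z\in X$. Since $M_y(\xi,r)\to0$ as $r\to0$,
\[
(i\xi-A)^\gamma z=\sum_j\psi_j=y .
\]
Hence $m=(i\xi-A)^\gamma m(B)z$ for all $m\in\B$. So $\bigcap_{\xi\in\R}\rg(i\xi-A)^\gamma$ is dense in $X$, although the group is isometric and $\sigma(A)\subseteq iE$.
\end{proof}

\appendix
\section{The proof of Lemma \ref{l:cutoff}}\label{a:cutoff}

Holomorphic potentials with values in a sector are a classical tool for exceptional sets; see \cite{Ca,CV}. We combine them with a stopping time. It suffices to prove \eqref{eq:cutoff} with $O(\varepsilon)$ on the right, for small $\varepsilon$. Fix $(1+\gamma)/2<\beta<\tau<1$, put $\delta=(\tau-\beta)/3$, and take $a_I$ as in \eqref{eq:aI}.

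\emph{Step 1: stopping.} For $I\in\Q_n$ let $w_I=1-\sum_{I'\supsetneq I}a_{I'}$. Call $I$ \emph{good} if $w_{I'}-a_{I'}\ge2^{-\delta}w_{I'}$ for all $I'\supseteq I$ in $\Q_n$. Call $J$ \emph{stopping} if it is not good but all its proper ancestors are. If $I$ is good or stopping, then
\begin{equation}\label{eq:slow}
w_I\ge(|I|/|I'|)^\delta w_{I'}>0,\qquad I'\supseteq I .
\end{equation}
If $|I|=2^{-n}$, then $w_I-a_I\le0$ by \eqref{eq:aI}, so $I$ is not good. Hence the stopping intervals cover $K$. Each of them satisfies $a_J>(1-2^{-\delta})w_J$, and so
\begin{equation}\label{eq:stop}
\sum_{J\text{ stopping}}w_J^2|J|^\gamma\lesssim\varepsilon .
\end{equation}

\emph{Step 2: a holomorphic weight.} For good $I$ let $c_I=(w_I-a_I)^{-2}-w_I^{-2}$, so that $0\le c_I\lesssim a_Iw_I^{-3}$. Define
\[
H(\lambda)=1+\sum_{I\text{ good}}c_I\Big(\frac{|I|}{|I|+\lambda-i\xi_I}\Big)^\tau,\qquad d_I=d_I(\lambda)=|I|+|\lambda-i\xi_I| .
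\]
On $\overline{\C_+}$ all terms lie in the sector $|\arg z|\le\tau\pi/2$. Hence so does $H$, and $|H|\asymp1+\sum c_I(|I|/d_I)^\tau$.

Let $I$ be good or stopping, and let $I^*\supseteq I$ be the largest member of $\Q_n$ with $|I^*|\le d_I$. Every $I'\supsetneq I^*$ is good and has $d_{I'}\le3|I'|$. Telescoping and \eqref{eq:slow} give
\begin{equation}\label{eq:Hlower}
|H|\gtrsim1+\sum_{I'\supsetneq I^*}c_{I'}=w_{I^*}^{-2}\ge w_I^{-2}(|I|/d_I)^{2\delta}.
\end{equation}
Let $g_0=H^{-1/2}$. Then $|g_0|\le1$ and $\Real g_0^2\ge\cos(\tau\pi/2)|g_0|^2$. Using \eqref{eq:Hlower} in each term, we find
\begin{equation}\label{eq:deriv}
|g_0'|\lesssim\sum_{I\text{ good}}a_Iw_I^{-3}|I|^\tau d_I^{-\tau-1}|H|^{-3/2}\lesssim\sum_Ia_I|I|^\beta d_I^{-\beta-1}.
\end{equation}
Choose $1<b<2\beta-\gamma$. The dyadic intervals of length $r$ contribute $O(r^{b-1}(r+\alpha)^{1-b-\gamma})$ to $\sum|I|^bd_I^{-b-\gamma}$, so this sum is $O(\alpha^{-\gamma})$. By the Cauchy--Schwarz inequality,
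\[
\alpha^\gamma|g_0'|^2\lesssim\sum_Ia_I^2|I|^{2\beta-b}d_I^{-2-(2\beta-b-\gamma)} .
\]
Integrating, we get
\begin{equation}\label{eq:energy}
\iint_{\C_+}|g_0'|^2\alpha^\gamma\dd\alpha\dd\xi\lesssim\sum_Ia_I^2|I|^\gamma\le\varepsilon .
\end{equation}
For $\xi\ge\max K+3$, integration of \eqref{eq:deriv} from $i\xi$ to $i\infty$ gives
\begin{equation}\label{eq:far}
|g_0(i\xi)-1|\lesssim\sum_Ia_I|I|^\beta\le\varepsilon^{1/2}\Big(\sum_{I\in\Q_n}|I|^{2\beta-\gamma}\Big)^{1/2}\lesssim\varepsilon^{1/2},
\end{equation}
because $2\beta-\gamma>1$.

\emph{Step 3: cutting off.} Put
\[
\chi(\lambda)=\min_{J\text{ stopping}}\min\big\{1,(|\lambda-i\xi_J|/|J|-1)_+\big\},\qquad g=g_0\chi .
\]
Then $g$ is bounded and Lipschitz, vanishes near $iK$, and satisfies $\Real g^2\ge\cos(\tau\pi/2)|g|^2$. For $\xi\ge\max K+3$ we have $\chi(i\xi)=1$, so $|g(i\xi)|\ge1/2$ by \eqref{eq:far} if $\varepsilon$ is small.

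Let $D_J=\{\lambda\in\C_+\mid|\lambda-i\xi_J|\le2|J|\}$. Almost everywhere, $|\nabla\chi|\le\max_J|J|^{-1}1_{D_J}$. On $D_J$ we have $|g_0|\lesssim w_J$ by \eqref{eq:Hlower}. Hence \eqref{eq:stop} yields
\[
\iint_{\C_+}|g_0|^2\big(|\nabla\chi|^2\alpha^\gamma+|\nabla\chi|\alpha^{\gamma-1}\big)\dd\alpha\dd\xi\lesssim\sum_Jw_J^2|J|^\gamma\lesssim\varepsilon .
\]
Since $\bar\partial(g^2)=2g_0^2\chi\bar\partial\chi$, this bounds the second term of \eqref{eq:cutoff}. Together with \eqref{eq:energy}, it also gives $\iint|\nabla g|^2\alpha^\gamma\lesssim\varepsilon$.

Finally, join $i\xi$ to $i(\xi+h)$ by two diagonal segments in $\overline{\C_+}$. This gives
\[
\|g(i(\cdot+h))-g(i\,\cdot)\|_{L^2}\lesssim\int_0^{|h|}\|\nabla g(\alpha+i\,\cdot)\|_{L^2}\dd\alpha .
\]
As $\gamma<1$, Hardy's inequality bounds the first term of \eqref{eq:cutoff} by a multiple of $\iint|\nabla g|^2\alpha^\gamma$. This completes the proof.\qed

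\begin{thebibliography}{99}
\bibitem{AH} D. R. Adams, L. I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.
\bibitem{AB88} W. Arendt, C. J. K. Batty, \emph{Tauberian theorems and stability of one-parameter semigroups}, Trans. Amer. Math. Soc. 306 (1988), 837--852.
\bibitem{AB99} W. Arendt, C. J. K. Batty, \emph{Asymptotically almost periodic solutions of inhomogeneous Cauchy problems on the half-line}, Bull. London Math. Soc. 31 (1999), 291--304.
\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber, F. Neubrander, \emph{Vector-valued Laplace transforms and Cauchy problems}, 2nd ed., Birkh\"auser, 2011.
\bibitem{BCT02} C. J. K. Batty, R. Chill, Yu. Tomilov, \emph{Strong stability of bounded evolution families and semigroups}, J. Funct. Anal. 193 (2002), 116--139.
\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.
\bibitem{BCT07} A. Borichev, R. Chill, Yu. Tomilov, \emph{Uniqueness theorems for (sub-)harmonic functions with applications to operator theory}, Proc. London Math. Soc. 95 (2007), 687--708.
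\bibitem{BT} A. Borichev, Yu. Tomilov, \emph{Boundary uniqueness of harmonic functions and spectral subspaces of operator groups}, Rev. Mat. Iberoam. 28 (2012), 93--112.
\bibitem{CNV} M. Callewaert, L. Neyt, J. Vindas, \emph{Spectral characterizations of stable operator semigroups}, arXiv:2606.15926.
\bibitem{Ca} L. Carleson, \emph{Sets of uniqueness for functions regular in the unit circle}, Acta Math. 87 (1952), 325--345.
\bibitem{CT03} R. Chill, Yu. Tomilov, \emph{Stability of $C_0$-semigroups and geometry of Banach spaces}, Math. Proc. Cambridge Philos. Soc. 135 (2003), 493--511.
\bibitem{CT07} R. Chill, Yu. Tomilov, \emph{Stability of operator semigroups: ideas and results}, Banach Center Publ. 75 (2007), 71--109.
\bibitem{CV} W. S. Cohn, I. E. Verbitsky, \emph{Nonlinear potential theory on the ball, with applications to exceptional and boundary interpolation sets}, Michigan Math. J. 42 (1995), 79--97.
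\bibitem{DV} G. Debruyne, J. Vindas, \emph{Complex Tauberian theorems for Laplace transforms with local pseudofunction boundary behavior}, J. Anal. Math. 138 (2019), 799--833.
\bibitem{DLV} C. Deng, E. Lorist, M. Veraar, \emph{Strongly Kreiss bounded operators in UMD Banach spaces}, Semigroup Forum 108 (2024).
\bibitem{Ha} M. Haase, \emph{The functional calculus for sectorial operators}, Birkh\"auser, 2006.
\bibitem{HP} R. Harvey, J. Polking, \emph{Removable singularities of solutions of linear partial differential equations}, Acta Math. 125 (1970), 39--56.
\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar, L. Weis, \emph{Analysis in Banach spaces, Vol. I}, Springer, 2016.
\bibitem{LV} Yu. I. Lyubich, V\~u Qu\^oc Ph\'ong, \emph{Asymptotic stability of linear differential equations in Banach spaces}, Studia Math. 88 (1988), 37--42.
\bibitem{Pi} G. Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.
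\bibitem{PX} G. Pisier, Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, Lecture Notes in Math. 1267, Springer, 1987, 185--209.
\bibitem{To} Yu. Tomilov, \emph{A resolvent approach to stability of operator semigroups}, J. Operator Theory 46 (2001), 63--98.
\end{thebibliography}

\end{document}
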